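\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amssymb, latexsym, theorem}
\usepackage[T1]{fontenc}

\theoremstyle{change}
{\theorembodyfont{\itshape} \newtheorem{thm}{Theorem.}[section]}
{\theorembodyfont{\itshape} \newtheorem{lem}[thm]{Lemma.}}
{\theorembodyfont{\itshape} \newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\itshape} \newtheorem{cor}[thm]{Corollary.}}
{\theorembodyfont{\itshape} \newtheorem{rem}[thm]{Remark.}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Fbar}{{\overline{\FF}}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\etabar}{{\overline{\eta}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
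\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\Tr}{tr}
\newcommand{\pf}{{\bf Proof. }}
\newcommand{\qed}{\hspace*{.5cm} \hfill $\Box$}
\newcommand{\mat}[4]{
 \left( \begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix} \right)}

\begin{document}

\title{On newforms of prime level and the groups $\PSL_2(\FF_{l^r})$
as Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A parity argument is used to give a short proof of Wiese's theorem
  that, for every prime~$l$, groups $\PSL_2(\FF_{l^r})$ with
  arbitrarily large~$r$ are Galois groups of number fields whose
  finite ramification is confined to~$l$ and one further prime~$q$.
  The required newform is found directly, in a space of weight~$2$,
  level~$q$ and odd dimension. No level raising, large image theorem
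  or machine computation is needed.
\end{abstract}

\section{Introduction}

This note gives a simple proof of the following result.

\begin{thm}\label{mainthm}
  For every prime~$l$ and every $s>0$ there is a set~$T$ of primes of
  positive density with this property: for each $q \in T$, some
  newform~$f$ of weight~$2$ on $\Gamma_1(q)$ has a residual
  representation
  $$ \rhobar_f: G_\QQ \to \GL_2(\Fbar_l), $$
  unramified outside $\{\infty,l,q\}$, with projective image
  isomorphic to $\PSL_2(\FF_{l^r})$ for some $r>s$. If $l$ is odd,
  $T$ can be taken to consist of all primes in an arithmetic
  progression.
\end{thm}

\begin{cor}
  For each prime~$l$, the set of~$r$ such that $\PSL_2(\FF_{l^r})$ is
  a Galois group over~$\QQ$ is infinite. For $l=2$ these groups are
  the groups $\SL_2(\FF_{2^r})$. \qed
\end{cor}

Apart from the information on the level and on the shape of~$T$, this
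is Theorem~1.1 of Wiese's article~\cite{W}. The proof there is built
on the good-dihedral primes of Khare and Wintenberger~\cite{KW}. It
starts from a non-CM form of $l$-power level, which for five values
of~$l$ is found by computer. It then applies Ribet's large image
theorem~\cite{R2} modulo an auxiliary prime~$p$, raises the level
by~$q^2$ with the theorem of Diamond and Taylor~\cite{DT}, and carries
the resulting irreducible local representation at~$q$ from
characteristic~$p$ to characteristic~$l$ by the local Langlands
correspondence.

The level raising can be replaced by Poincar\'e series, as in the
generalisation by Khare, Larsen and Savin~\cite{KLS}, or by
Weinstein's existence theorem for forms of prescribed
type~\cite{We}. One must then still tell $\PSL_2$ from $\PGL_2$. This
is delicate, as $\PGL_2(\FF_{l^r})$ is contained in
$\PSL_2(\FF_{l^{2r}})$. The revised version of~\cite{KLS} leaves both
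possibilities open, and Dieulefait and Wiese supplement~\cite{W} on
this point by excluding inner twists (\cite{DW}, Remark~5.5). There is
also a short argument of Dieulefait~\cite{D} with forms of level
$2\cdot 3^n$. It needs $l \ge 5$ and allows ramification at both $2$
and~$3$, so it does not yield Theorem~\ref{mainthm}.

We work in characteristic~$l$ throughout, and our representations are
reducible at~$q$. We take a prime~$p$ dividing $l^t+1$, a
character~$\eta$ of order~$p$ modulo~$q$, and arrange that
$S_2(q,\eta^2)$ has odd dimension. Since a permutation of an odd
number of objects has a cycle of odd length, one of the newforms has,
after a twist, all its residual traces in an extension of~$\FF_{l^t}$
of odd degree. Such a field contains no primitive $p$-th root of
unity, and this one fact excludes both reducible images and the
groups~$\PGL_2$. For odd~$l$, the proof needs only Dickson's
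classification, the theorems of Dirichlet and Chebotarev, the
dimension formula and the basic properties of newforms of prime level
and their Galois representations. For $l=2$ we also use class field
theory and the description of~$\rhobar_f$ at~$2$.

We know of no earlier use of the parity argument (Lemma~\ref{parity})
for this problem. The other ideas are not new. Forcing $r$ to be large
and even by an inertia group of order~$p$ is taken from~\cite{W}, and
$p$ is chosen as a divisor of a cyclotomic value as in~\cite{KLS}.
Excluding dihedral images through the ramification of the associated
quadratic field goes back to Serre and Ribet and is also the method
of~\cite{KW} and~\cite{W}. The use of complex conjugation to obtain
absolute irreducibility is standard, and so is the invariant
$\Tr^2/\det$ for recognising~$\PSL_2$ (see e.g.\ Zywina~\cite{Z},
Section~3).

\subsection*{Notations}

We regard $\Qbar$ as a subfield of~$\CC$, put $G_\QQ =
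\Gal(\Qbar/\QQ)$ and write $c \in G_\QQ$ for complex conjugation. For
each prime~$w$ we fix an embedding $\Qbar \hookrightarrow \Qbar_w$,
with decomposition group~$D_w$ and inertia group~$I_w$, and an
arithmetic Frobenius element $\Frob_w \in D_w$. The prime~$l$ is
fixed, and a bar on an algebraic integer or a character denotes its
reduction to~$\Fbar_l$. A Dirichlet character~$\chi$ is viewed as a
character of~$G_\QQ$ through $\chi(\Frob_w)=\chi(w)$. The space of
cusp forms of weight~$2$, level~$q$ and character~$\chi$ is
$S_2(q,\chi)$. Newforms are normalised, and $a_n(f)$ is the $n$-th
Fourier coefficient of~$f$. Finally, $\zeta_n = e^{2\pi i/n}$.

\section{On newforms of prime level}

We first recall the classical results that will be used, beginning
with the list of possible projective images (see \cite{DDT},
Theorem~2.47(b)).

\begin{prop}[Dickson]\label{dickson}
  A finite subgroup of $\PGL_2(\Fbar_l)$ satisfies at least one of the
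  following:
  \begin{itemize}
  \itemsep=0cm
  \item it is conjugate to a group of upper triangular matrices;
  \item it is dihedral, or isomorphic to $A_4$, $S_4$ or~$A_5$;
  \item it is conjugate to $\PSL_2(\FF_{l^r})$ or $\PGL_2(\FF_{l^r})$
    for some $r \ge 1$.
  \end{itemize}
\end{prop}

Let $q \ne l$ be a prime and $\chi$ a non-trivial even character
modulo~$q$. There are no oldforms in $S_2(q,\chi)$, so the newforms
are a basis. Their coefficients are algebraic integers, and every
element of~$G_\QQ$ that fixes the values of~$\chi$ permutes the
newforms by acting on the coefficients. For each newform~$f$, the
formula for the adjoint of a Hecke operator gives (\cite{R1}, p.~21)
\begin{equation}\label{adjoint}
  c(a_w(f)) = \chi(w)^{-1} a_w(f) \qquad \text{for all primes } w \ne q.
\end{equation}
If $q \equiv -1 \bmod 12$, then $\Gamma_0(q)$ has no elliptic points,
and the dimension formula (\cite{CO}, Th\'eor\`eme~1) reads
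\begin{equation}\label{dimension}
  \dim S_2(q,\chi) = \frac{q+1}{12} - 1.
\end{equation}

For the next statement see \cite{DDT}, Theorem~3.1(a) and~(e).

\begin{prop}[Eichler, Shimura, Deligne, Rapoport, Langlands]\label{galrep}
  To a newform $f \in S_2(q,\chi)$ there is attached a continuous
  representation $\rho_f: G_\QQ \to \GL_2(\Qbar_l)$ such that:
  \begin{enumerate}[(a)]
  \itemsep=0cm
  \item $\rho_f$ is unramified at each prime $w \nmid lq$, and
    $\rho_f(\Frob_w)$ has trace $a_w(f)$ and determinant $\chi(w)w$;
  \item $\rho_f|_{D_q}$ is a direct sum of two characters, one of
    which is unramified.
  \end{enumerate}
\end{prop}

By~(a), $\det\rho_f$ is $\chi$ times the cyclotomic character, so (b)
gives $\rho_f|_{I_q} \cong \chi|_{I_q} \oplus 1$. We write $\rhobar_f$
for the semisimplified reduction of~$\rho_f$. The following fact
(\cite{E}, Theorems 2.5 and~2.6) will be needed only for $l=2$.

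\begin{prop}[Deligne, Fontaine]\label{atl}
  Let $f \in S_2(q,\chi)$ be a newform. If $\rhobar_f|_{D_l}$ is
  reducible, then it has an unramified one-dimensional quotient on
  which $\Frob_l$ acts by $\overline{a_l(f)}$.
\end{prop}

We can now select the newform.

\begin{lem}\label{parity}
  Let $t \ge 1$, let $p$ be an odd prime dividing $l^t+1$, and let
  $q \neq l$ be a prime with $q \equiv 1 \bmod p$ and $q \equiv -1
  \bmod 24$. Let $\eta$ be a character of order~$p$ modulo~$q$. Then
  there are a newform $f \in S_2(q,\eta^2)$ and a finite field
  $F \supseteq \FF_{l^t}$ such that
  \begin{enumerate}[(a)]
  \itemsep=0cm
  \item the reduction of $b_w(f) := \eta(w)^{-1}a_w(f)$ lies in~$F$
    for every prime $w \ne q$, and
  \item $F$ contains no primitive $p$-th root of unity.
  \end{enumerate}
\end{lem}

\pf
Put $\sigma = \Frob_l^{\,t} \in G_\QQ$. As $l^t \equiv -1 \bmod p$,
both $\sigma$ and~$c$ invert~$\zeta_p$. Hence $\sigma c$ fixes the
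values of~$\eta$ and permutes the newforms in $S_2(q,\eta^2)$. The
numbers $b_w(f)$ are real by~\eqref{adjoint}, so that
$$ b_w(\sigma c f) = \sigma c\,(b_w(f)) = \sigma(b_w(f)) $$
for every newform~$f$ and every prime $w \neq q$.

By~\eqref{dimension} the number of newforms is odd. So some
newform~$f$ lies in a cycle of odd length~$u$, and then $\sigma^u$
fixes all the~$b_w(f)$. This gives~(a) with $F = \FF_{l^{tu}}$. Since
$u$ is odd, $\# F^\times = l^{tu}-1 \equiv -2 \bmod p$, which
gives~(b).
\qed

\section{Proof and remarks}

It remains to choose~$T$ and to go through Dickson's list.

\begin{lem}\label{primes}
  Let $p>3$ be a prime different from~$l$. There is a set~$T$ of
  primes of positive density, which for odd~$l$ consists of the primes
  in an arithmetic progression, such that all $q \in T$ satisfy:
  \begin{enumerate}[(i)]
  \itemsep=0cm
  \item $q \equiv 1 \bmod p$ and $q \equiv -1 \bmod 24$;
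  \item if $l$ is odd, $q$ is a non-square modulo~$l$;
  \item if $l=2$, neither $2$ nor $\varepsilon = 1+\sqrt2$ is a $p$-th
    power in~$\FF_q$.
  \end{enumerate}
\end{lem}

Note that $2$ is a square in~$\FF_q$ by~(i). The choice of its root
does not matter in~(iii), because $1-\sqrt2 = -\varepsilon^{-1}$.
\medskip

\pf
For odd~$l$ the congruences are compatible (if $l=3$, (i)
implies~(ii)), and Dirichlet's theorem applies.

Let $l=2$. Put $L = \QQ(\zeta_p,\sqrt2)$ and $M =
L(\sqrt[p]{2},\sqrt[p]{\varepsilon})$, which is Galois over~$\QQ$.
Neither $2$ nor the fundamental unit~$\varepsilon$ is a $p$-th power
in $\QQ(\sqrt2)$. Taking norms shows the same in~$L$, as
$[L:\QQ(\sqrt2)]$ is prime to~$p$. A group is not the union of two
proper subgroups, so some $g \in \Gal(M/L)$ moves both $\sqrt[p]{2}$
and $\sqrt[p]{\varepsilon}$. The automorphism~$h$ of
$\QQ(\zeta_{24p})$ which fixes $\zeta_p$ and inverts $\zeta_{24}$ is
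also trivial on~$L$. As $[M:L]$ is odd and $[\QQ(\zeta_{24p}):L]=4$,
the elements $g$ and~$h$ have a common extension to $M(\zeta_{24})$.
The unramified primes whose Frobenius class contains this extension
satisfy (i) and~(iii), and have positive density by Chebotarev's
theorem.
\qed
\medskip

{\bf Proof of Theorem~\ref{mainthm}.}
Let $t \ge 4$ be a power of~$2$ with $t>s$. The number $l^t+1$
exceeds~$2$ and is not divisible by~$4$, so it has an odd prime
factor~$p$. The order of $l$ modulo~$p$ is~$2t$, and in particular
$p>5$. Let $T$ be as in Lemma~\ref{primes}. Given $q \in T$, take
$\eta$, $f$ and~$F$ as in Lemma~\ref{parity}, and put
$$ \varphi = \rhobar_f \otimes \etabar^{-1}. $$
Both $\rhobar_f$ and~$\varphi$ are unramified outside
$\{\infty,l,q\}$, and they have the same projective image~$H$.
Proposition~\ref{galrep} and Chebotarev's theorem show that all traces
of~$\varphi$ lie in~$F$ and that $\det\varphi$ is the mod~$l$
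cyclotomic character. Moreover, $\varphi(D_q)$ is abelian, and
$\varphi|_{I_q} \cong (\etabar \oplus \etabar^{-1})|_{I_q}$ because
$p \neq l$. Thus $I_q$ has image of order~$p$ in~$H$, which rules out
$A_4$, $S_4$ and~$A_5$.

\smallskip
{\em The representation $\varphi$ is irreducible.} Otherwise $\varphi
= \alpha \oplus \beta$, where $\alpha$ and $\beta$ agree on~$I_q$ with
$\etabar$ and $\etabar^{-1}$, respectively.

Let $l$ be odd. Choose $\tau \in I_q$ such that $\xi = \etabar(\tau)$
has order~$p$. As $\det\varphi(c)=-1$, we have $\alpha(c) = -\beta(c)
= \pm1$. So $F$ contains
$$ \Tr\varphi(\tau) = \xi+\xi^{-1} \quad\text{and}\quad
   \Tr\varphi(c\tau) = \pm(\xi-\xi^{-1}), $$
and hence contains~$\xi$, contrary to Lemma~\ref{parity}(b).

Let $l=2$. The characters $\alpha\etabar^{-1}$ and $\beta\etabar$ have
odd order and are unramified outside $\{\infty,2\}$, so they are
trivial by the Kronecker--Weber theorem. Thus $\rhobar_f \cong
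\etabar^2 \oplus 1$, and Proposition~\ref{atl} gives
$\overline{b_2(f)} = \etabar(2)^{\pm1}$. By~(iii) this element has
order~$p$, which again contradicts Lemma~\ref{parity}.

\smallskip
{\em The group $H$ is not dihedral.} Suppose it is, and let $K$ be the
quadratic field cut out by its cyclic subgroup~$C$ of index~$2$. The
image of~$D_q$ in~$H$ is abelian and contains an element of order
$p>2$, so it lies in~$C$. Therefore $q$ splits in~$K$, and $K$ is
unramified outside $\{\infty,l\}$. If $l$ is odd, $K$ must be the
quadratic subfield of $\QQ(\zeta_l)$. But $q$ is inert in that field
by~(ii).

Let $l=2$. Then $K$ is one of $\QQ(i)$, $\QQ(\sqrt{-2})$ and
$\QQ(\sqrt2)$, and $q \equiv -1 \bmod 8$ leaves only $K =
\QQ(\sqrt2)$. As $\rhobar_f$ is irreducible and $\rhobar_f(G_K)$ is
abelian, $\rhobar_f$ is induced from a character $\psi: G_K \to
\Fbar_2^\times$. Since $\rhobar_f$ restricts to $\etabar^2 \oplus 1$
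on~$I_q$, the character~$\psi$ ramifies at exactly one of the two
primes above~$q$, say~$\fq$, and has order~$p$ on the inertia group
there. It ramifies at no other place. For the places above $2$
and~$\infty$ this holds because $\psi$ has odd order and
$\ZZ_2[\sqrt2]^\times$ is a pro-$2$ group. Artin reciprocity, applied
to the global unit~$\varepsilon$, now shows that the local component
$\psi_\fq$ is trivial on~$\varepsilon$. As $\psi_\fq$ has order~$p$
on~$\ZZ_q^\times$, the unit $\varepsilon$ is a $p$-th power
modulo~$\fq$, contrary to~(iii).

\smallskip
{\em The group $H$ is conjugate to $\PSL_2(\FF_{l^r})$ with $r>s$.} By
Proposition~\ref{dickson} it is conjugate to $\PSL_2(\FF_{l^r})$ or
$\PGL_2(\FF_{l^r})$ for some~$r$. As $p$ divides~$\#H$, it divides
$l^{2r}-1$. Hence $t \mid r$, and $r>s$. For $l=2$ the two groups
coincide and we are done.

Suppose that $l$ is odd and that $H$ is conjugate to
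$\PGL_2(\FF_{l^r})$. Consider the class function $\Tr^2/\det$ on
$\PGL_2(\Fbar_l)$. Its values on~$H$ are squares of elements of~$F$,
because $\Tr\varphi$ takes values in~$F$, while $\det\varphi$ takes
values in $\FF_l^\times$ and $\FF_{l^2} \subseteq F$. On the other
hand, for $x \in \FF_{l^r}^\times$ its value at $\mat{x}{-x}{1}{0}$
is~$x$. So $F$ contains a square root of every element of~$\FF_{l^r}$,
and therefore contains $\FF_{l^{2r}}$. Since $p \mid l^{2r}-1$, this
contradicts Lemma~\ref{parity}(b).
\qed

\begin{rem}
  The proof determines the power of~$2$ dividing~$r$, and it
  bounds~$r$. Indeed, the values of $\Tr^2/\det$ on
  $\PSL_2(\FF_{l^r})$ are the squares of~$\FF_{l^r}$, which generate
  that field. So $\FF_{l^t} \subseteq \FF_{l^r} \subseteq F$, and
  $r/t$ is an odd integer not exceeding $(q-11)/12$.
\end{rem}

\begin{rem}
  For odd~$l$ the set~$T$ is easily written down. For instance, $l=3$
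  and $t=4$ give $p=41$. Thus for every prime $q \equiv 575 \bmod 984$
  there is a Galois extension of~$\QQ$, unramified outside
  $\{\infty,3,q\}$, with group $\PSL_2(\FF_{3^r})$ for some $r \equiv
  4 \bmod 8$.
\end{rem}

\end{document}
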